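\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Def}{\operatorname{Def}}
\title{Planar Graphs of Girth Five Have Fractional Chromatic Number\\ Bounded Away from Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Theorems on distant precolored components show that the classical planar coloring theorems leave room to spare at a sparse set of places. Dvo\v{r}\'ak and Mnich conjectured that, in girth five, there is room at all vertices at once: the fractional chromatic number of planar graphs of girth at least five is bounded by a constant smaller than three. Dvo\v{r}\'ak and Hu used distant precolorings to prove this under a bound on the maximum degree. We prove the conjecture in full. The same bound holds on surfaces of genus $g$ when the edge-width is $\Omega(\log g)$, and more generally for locally planar graphs with an excluded minor, even if vertices and edges at a large constant distance are precolored.

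\section{Background and Motivation}

Graphs in this paper are finite and simple. Thomassen \cite{T94} proved that planar graphs are 5-choosable, and later work has shown that this survives many local disturbances, provided that they are far apart. Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle \cite{DLMP} allowed distant precolored vertices. Postle and Thomas extended this to surfaces \cite{PT18}, and allowed distant faces with lists of size three in the plane \cite{PT21}. Nevin \cite{Nevin} allowed such faces, and hence distant 2-colored components, on a surface of genus $g$, when the face-width and the distances are $2^{\Omega(g)}$. There is a parallel theory for 3-coloring graphs of girth at least five \cite{T95,PT18}.

Each of these results says that a coloring theorem is not tight: some extra demand can be met at a sparse set of places. It is natural to ask whether the sparsity can be dropped, so that \emph{every} vertex receives a little more than one color. This is a question about fractional coloring.

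\begin{defn}
A \emph{fractional $k$-coloring} of a graph $G$ assigns to each vertex a subset of $[0,k)$ of measure one, so that adjacent vertices receive disjoint sets. The \emph{fractional chromatic number} $\chi_f(G)$ is the least $k$ for which such a coloring exists.
\end{defn}

For five colors and equal lists, the Four Color Theorem answers the question. For Gr\"otzsch's theorem on triangle-free planar graphs the answer is negative, since Jones \cite{Jones} found such graphs with $n$ vertices and independence number $(n+1)/3$. These graphs have many 4-cycles. The remaining case is the following.

\begin{conj}[Dvo\v{r}\'ak and Mnich \cite{DM}]\label{DMConj}
There is a constant $c<3$ such that $\chi_f(G)\leq c$ for every planar graph $G$ of girth at least five.
\end{conj}

Dvo\v{r}\'ak and Mnich proved the unweighted consequence that such graphs have independent sets containing more than a $\frac13+\Omega(1)$ fraction of the vertices. Dvo\v{r}\'ak, Sereni and Volec \cite{DSV} proved the conjecture for maximum degree four. The closest earlier work is that of Dvo\v{r}\'ak and Hu \cite{DH1,DH2}. They showed that any set of sufficiently distant vertices can be given extra color. Partitioning the graph into such sets gives $\chi_f(G)\leq c_\Delta<3$ for maximum degree $\Delta$, but $c_\Delta$ tends to three. A distance condition cannot do better, because a graph with a vertex of large degree has no partition into few sets of distant vertices. To our knowledge the conjecture has remained open. We prove it.

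\begin{theorem}\label{MainThm}
Every planar graph of girth at least five has fractional chromatic number at most $3-10^{-14}$.
\end{theorem}

We have not tried to optimize the constant. Theorem \ref{MainThm} extends to the setting of \cite{Nevin} as follows.

\begin{theorem}\label{SurfThm}
There are absolute constants $A,D$ such that the following holds for $k=3-10^{-14}$ and all $t\geq 3$. Let $G$ be a $K_t$-minor-free graph of girth at least five, and let $Z_1,\ldots,Z_m$ be cliques of $G$, that is, vertices or edges. Suppose that
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item every ball of radius $A\log t$ in $G$ induces a planar graph; AND
\item $Z_1,\ldots,Z_m$ are pairwise at distance at least $D$.
\end{enumerate}
Then every fractional $k$-coloring of $Z_1\cup\cdots\cup Z_m$ extends to a fractional $k$-coloring of $G$.
\end{theorem}

A graph on a surface of Euler genus $g$ has no $K_t$ minor for some $t=O(\sqrt{g+1})$, and its balls of radius $r$ are planar if its edge-width exceeds $2r+1$. Thus edge-width $\Omega(\log(g+2))$ is enough in Theorem \ref{SurfThm}. The logarithm is needed, since there are graphs with $n$ vertices, girth $\Omega(\log n)$ and $\chi_f>3$. Also, unlike in \cite{Nevin}, larger 2-colored components cannot be allowed. If two nonadjacent vertices of a 5-cycle receive the same set, then the coloring extends only if $k\geq3$.

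\section{Conventions and Structure of this Paper}

We work with random independent sets. The \emph{marginal} of a random set $I$ at a vertex $v$ is $\Pr(v\in I)$. Choosing a uniform point of $[0,k)$ turns a fractional $k$-coloring into a random independent set with all marginals $1/k$. Conversely, any such random set can be realized by subdividing $[0,k)$. We use extra randomness freely. In particular, we can \emph{thin} a random set, lowering any marginal by deleting the vertex at random. If $T$ is a random subset of $U$, we say that $I$ \emph{extends} $T$ if $I\cap U$ has the same law as $T$. In that case we couple them so that $I\cap U=T$. Throughout,
\[\delta:=10^{-8},\qquad \varepsilon:=10^{-14},\qquad q:=\tfrac13+\varepsilon.\]

\begin{defn}
A \emph{disc} is a pair $(G,C)$, where $G$ is a plane graph of girth at least five, $C$ is a 5-cycle of $G$, and all other vertices of $G$ are drawn inside $C$. A 5-cycle is \emph{empty} if no vertex is drawn inside it. Since 5-cycles have no chords, an empty 5-cycle bounds a face. The disc is \emph{inseparable} if $G\neq C$ and every 5-cycle other than $C$ is empty.
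\end{defn}

The proof of Theorem \ref{MainThm} uses two black boxes. The first says that planar graphs are weakly bipartite \cite{GP}. It is the planar dual of the $T$-join theorem of Edmonds and Johnson \cite{EJ}.

\begin{theorem}\label{EJThm}
Let $G$ be a planar graph, and let $x:E(G)\to[0,1]$ have sum at least one on every odd cycle. Then there is a random set $M\subseteq E(G)$ such that $G-M$ is bipartite and $\Pr(e\in M)\leq x(e)$ for every edge $e$.
\end{theorem}

\begin{theorem}[Kr\"uger \cite{Kr}]\label{KrThm}
Let $H$ be a triangle-free graph with $n$ vertices, $e$ edges, $c_4$ cycles of length four, and independence number $\alpha$. Then $3e-17n+35\alpha+c_4\geq0$.
\end{theorem}

Our starting point is a short argument that $\chi_f\leq3$. By Theorem \ref{EJThm} with $x\equiv\frac15$, there is a random set which contains each vertex with probability $\frac12$ and each edge with probability at most $\frac1{10}$. Delete one end of each edge inside it. There are at most $\frac53$ edges per vertex, so we keep a fraction $\frac12-\frac16=\frac13$ of the vertices. This computation also works with vertex weights and any degrees. In an inseparable disc, it gives more than $\frac13$ unless the weights are nearly constant across edges. In that case, Theorem \ref{KrThm} supplies the gain.

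As in \cite{Nevin}, it remains to deal with short separating cycles. A gain made outside a 5-cycle could cause a larger loss inside it. In Section \ref{FrameSec}, we find a condition on 5-cycles which prevents this and which can be passed down through any number of nested cycles. Sections \ref{DiscSec} and \ref{GainSec} analyze inseparable discs. We complete the proof of Theorem \ref{MainThm} in Section \ref{CompleteSec} and prove Theorem \ref{SurfThm} in Section \ref{SurfSec}.

\section{Frames and Tame 5-Cycles}\label{FrameSec}

\begin{defn}
A \emph{diagonal} of a 5-cycle $F$ is a pair of nonadjacent vertices of $F$. A \emph{frame} of $F$ is a diagonal or the complement of a diagonal in $V(F)$. A random subset $T$ of $V(F)$ is \emph{framed} if it can be coupled with a uniformly random frame $S$ so that $T\subseteq S$.
\end{defn}

There are ten frames. They are the sides of those bipartitions of $V(F)$ which leave exactly one edge uncut.

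\begin{lemma}\label{CutLem}
Let $G$ be a planar graph of girth at least five. There is a random set $S\subseteq V(G)$ such that
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item each vertex lies in $S$ with probability $\frac12$, and each edge has both ends in $S$ with probability at most $\frac1{10}$; AND
\item for each 5-cycle $F$, the set $S\cap V(F)$ is a uniformly random frame of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ from Theorem \ref{EJThm} with $x\equiv\frac15$. Fix a bipartition of $G-M$, and let $S$ be one of its two sides, chosen uniformly. This gives 1). A 5-cycle always has at least one uncut edge, and it has at most one in expectation. So it has exactly one, and each of its edges is uncut with probability exactly $\frac15$. This gives 2).
\end{proof}

\begin{lemma}\label{HallLem}
Let $T$ be a random independent subset of a 5-cycle with all marginals at most $\frac7{20}$. Suppose that $\Pr(T=\pi)\leq\frac3{10}$ and $\Pr(T\subseteq\pi)\geq\frac1{10}$ for each diagonal $\pi$. Then $T$ is framed.
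\end{lemma}

\begin{proof}
Let $\mathcal F(T)$ be the set of frames containing $T$. By the max-flow min-cut theorem, it suffices to show that $\Pr(\mathcal F(T)\subseteq\mathcal A)\leq|\mathcal A|/10$ for every proper subset $\mathcal A$ of the frames.

Inclusion arranges the frames in a 10-cycle, on which diagonals and triples alternate. If $T\neq\varnothing$, then $\mathcal F(T)$ is a path on three or five frames whose ends are triples. If $T=\varnothing$, it is the whole cycle. So we may assume that $\mathcal A$ is a path whose ends are triples and which contains $j\in\{1,2,3,4\}$ diagonals. Then $|\mathcal A|=2j+1$, and $\mathcal F(T)\subseteq\mathcal A$ implies the following.
\begin{itemize}
\itemsep-0.1em
\item If $j=1$, then $T$ is the diagonal in $\mathcal A$.
\item If $j=2$, then $T$ contains the common vertex of the two diagonals.
\item If $j=3$, then $T$ meets the middle diagonal.
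\item If $j=4$, then $T$ is not contained in the missing diagonal.
\end{itemize}
These events have probability at most $\frac3{10},\frac7{20},\frac7{10},\frac9{10}$ respectively.
\end{proof}

\begin{defn}
A random independent subset $T$ of a 5-cycle is \emph{tame} if
\begin{enumerate}[label=T\arabic*)]
\itemsep-0.1em
\item all its marginals equal $q$; AND
\item $\Pr(T=\pi)\leq\frac3{10}-\delta$ for each diagonal $\pi$; AND
\item $\Pr(T\subseteq\pi)\geq\frac{1-\delta}{10}$ for each diagonal $\pi$.
\end{enumerate}
\end{defn}

A tame set need not be framed. The next lemma confines the failure to an event of probability $\delta$ on which the marginals are still small.

\begin{lemma}\label{SplitLem}
Let $T$ be tame. There is an event $\Omega$ of probability $\delta$ such that
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item conditioned on $\Omega$, all marginals of $T$ are at most $q$; AND
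\item conditioned on the complement $\overline\Omega$, the set $T$ is framed.
\end{enumerate}
\end{lemma}

\begin{proof}
For any event $\Omega$ of probability $\delta$, conditioning on $\overline\Omega$ leaves all marginals at most $q/(1-\delta)<\frac7{20}$, and gives each diagonal probability at most $\frac3{10}$. So, for 2), we only need $\Pr(T\subseteq\pi\mid\overline\Omega)\geq\frac1{10}$ for each diagonal $\pi$. If $\Pr(T\subseteq\pi)\geq\frac1{10}$ for all $\pi$, we take $\Omega$ independent of $T$.

Otherwise, label the cycle $v_1\cdots v_5$ so that $\Pr(T\subseteq\{v_3,v_5\})<\frac1{10}$, and let $U:=\{v_1,v_2,v_4\}$. Then $T$ meets $U$ with probability more than $\frac9{10}$, while $\E|T\cap U|=3q$. Hence $\Pr(|T\cap U|\geq2)<\frac1{10}+3\varepsilon$. For $i\in\{1,2,4\}$, the event $E_i$ that $T\cap U=\{v_i\}$ therefore has probability at least $q-\frac1{10}-3\varepsilon>\frac15$. Let $\Omega$ consist of a subevent of probability $\delta/3$ from each $E_i$.

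We have $T\subseteq\{v_1,v_3\}$ on $E_1$, $T\subseteq\{v_2,v_5\}$ on $E_2$, and $T=\{v_4\}$ on $E_4$. These three sets are disjoint, which gives 1). Each diagonal $\pi\neq\{v_3,v_5\}$ contains one of them, so $\Pr(T\subseteq\pi\mid\overline\Omega)\geq\frac15-\delta$. Finally, the event $T\subseteq\{v_3,v_5\}$ is disjoint from $\Omega$, so its conditional probability is at least $\frac1{10}$ by T3).
\end{proof}

We prove Theorem \ref{MainThm} in the following stronger form.

\begin{theorem}\label{ExtThm}
Let $(G,C)$ be a disc and let $T$ be a tame subset of $V(C)$. Then $T$ extends to a random independent set $I$ of $G$ such that all marginals of $I$ equal $q$, and $I\cap V(F)$ is tame for every empty 5-cycle $F$.
\end{theorem}

To deduce Theorem \ref{MainThm}, draw a new 5-cycle $C$ around the given graph. Let $T$ be each diagonal of $C$ with probability $q/2$, and empty otherwise. This set is tame, so $\chi_f\leq1/q<3-10^{-14}$.

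\begin{prop}\label{RedProp}
If Theorem \ref{ExtThm} holds for inseparable discs, then it holds for all discs.
\end{prop}

\begin{proof}
We use induction on $|V(G)|$. The case $G=C$ is trivial, so suppose that $C'\neq C$ is a 5-cycle which is not empty. Delete the vertices inside $C'$ and apply induction to obtain $I_1$. As $C'$ is empty in this smaller graph, $I_1\cap V(C')$ is tame. Apply induction again to extend it to a random independent set $I_2$ of the disc bounded by $C'$. Every empty 5-cycle of $G$ is an empty 5-cycle of one of the two graphs, so $I_1\cup I_2$ is as required.
\end{proof}

\section{Properties of Inseparable Discs}\label{DiscSec}

In Sections \ref{DiscSec}--\ref{CompleteSec}, we fix an inseparable disc $(G,C)$ with $C=v_1\cdots v_5$. Let $P:=G-V(C)$, and let $Y$ be the set of vertices of $P$ with a neighbor on $C$. By the girth condition, each vertex of $Y$ has exactly one such neighbor. We call an edge with both ends in $Y$ a \emph{link}. We repeatedly use the fact that, if two distinct faces both have the path $abc$ on their boundary cycles, then $b$ has degree two in $G$.

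\begin{obs}\label{LinkObs}
There are at most two links. If $T$ is a random independent subset of $V(C)$ with all marginals $\frac13$, then the expected number of links with both ends in $N(T)$ is at most $\frac13$.
\end{obs}

\begin{proof}
Let $yy'$ be a link. By the girth condition, the neighbors of $y,y'$ on $C$ form a diagonal, say $\{v_1,v_3\}$. The 5-cycle $v_1v_2v_3y'y$ bounds a face. Thus this diagonal has no other link, and $v_2$ has no neighbor in $P$. Applying the same argument to any other link, we see that its diagonal is $\{v_3,v_5\}$ or $\{v_1,v_4\}$, and that these two cannot both occur. So, if there are two links, their diagonals share a vertex. The set $T$ contains at most one of these diagonals, and only when it contains the shared vertex.
\end{proof}

\begin{defn}
For $X\subseteq V(P)$, let $e(X):=|E(G[X])|$, and define the \emph{deficiency}
\[\df(X):=\tfrac53|X|-e(X)-|X\cap Y|.\]
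Let $\partial X$ be the set of vertices of $X$ with a neighbor in $V(P)\setminus X$.
\end{defn}

Note that $\df(X)$ is a multiple of $\frac13$ and is additive over the components of $G[X]$.

\begin{lemma}\label{DefLem}
The following hold for every $X\subseteq V(P)$.
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item $|\partial X|\leq18\df(X)$, and in particular $\df(X)\geq0$; AND
\item if $\varnothing\neq X\neq V(P)$, then $\df(X)\geq\frac13$; AND
\item if $\df(V(P))=0$, then every face of $G$ is bounded by a 5-cycle, $G$ and $P$ are connected, and $|V(P)|$ is divisible by three.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $X\neq\varnothing$. Let $G':=G[X\cup V(C)]$, and suppose that $G'$ has $c$ components. For a bounded face $f$ of $G'$, let $\ell(f)\geq5$ be the total length of its boundary walks. Let $m(f)$ be $\ell(f)$ plus the number of isolated vertices of $G'$ incident with $f$. By Euler's formula,
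\[3\df(X)=5(c-1)+\sum_f(\ell(f)-5)\geq\sum_f(m(f)-5).\]
If $m(f)=5$, then $f$ is the interior of a 5-cycle other than $C$, so it contains no vertex of $G$. Thus each face containing a vertex of $V(P)\setminus X$ has $m(f)\geq6$, which gives 2). Every vertex of $\partial X$ is incident with such a face, and these faces satisfy $m(f)\leq6(m(f)-5)$, which gives 1).

If $\df(V(P))=0$, then the displayed formula shows that $G$ is connected and all its faces have length five. The graph $P$ is connected by 2) and additivity. Finally, $\frac53|V(P)|$ is an integer.
\end{proof}

\section{Gaining More Than One Third}\label{GainSec}

For a graph $H$, define the \emph{surplus}
\[s(H):=10\alpha(H)-5|V(H)|+|E(H)|.\]
Radziszowski and Kreher \cite{RK} showed that this integer is nonnegative for triangle-free graphs. We need lower bounds for it in girth five. Let $\nu(H)$ be the number of vertices in components of $H$ which are not 5-cycles.

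\begin{lemma}\label{SurplusLem}
Let $H$ be a graph of girth at least five. Then the following hold.
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item $s(H)\geq\nu(H)/34$. In particular, $s(H)\geq1$ unless every component of $H$ is a 5-cycle.
\item If $y$ is isolated, then $s(H)=s(H-y)+5$. If $u$ is the only neighbor of $y$, then $s(H)\geq s(H-y-u)+\deg(u)$.
\item If $Z$ is an independent set of vertices of degree at most one, and $z_0$ of them are isolated, then $s(H)\geq|Z|+4z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), we may assume that $H$ is connected, with $n$ vertices and $n+j$ edges. If $H$ is a tree, then $\alpha(H)\geq\lceil n/2\rceil$, so $s(H)\geq n/2$. Otherwise, deleting $j+1$ vertices leaves a forest, so $\alpha(H)\geq(n-j-1)/2$ and $s(H)\geq n-4j-5$. If $j=0$, then either $H$ is a 5-cycle and $s(H)=0$, or $n\geq6$ and $s(H)\geq n/6$. If $j\geq1$, then Theorem \ref{KrThm} gives
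\[s(H)=\tfrac27\bigl(3|E(H)|-17n+35\alpha(H)\bigr)+\tfrac j7\geq\tfrac j7.\]
So $s(H)\geq1$ and $n\leq s(H)+4j+5\leq34s(H)$.

Part 2) follows by adding $y$ to a maximum independent set of the smaller graph. Part 3) follows from 1) and 2) by induction on $|Z|$.
\end{proof}

For the rest of this section, $T$ is a random independent subset of $V(C)$ with all marginals \emph{exactly} $\frac13$, and $R:=N(T)\cap V(P)$. Thus $R\subseteq Y$, and each vertex of $Y$ lies in $R$ with probability $\frac13$. For $X\subseteq V(P)$, set
\[\Gamma(X):=10\,\E\,\alpha(G[X\setminus R])-\tfrac{10}3|X|.\]

\begin{prop}\label{UnwProp}
The following hold.
\begin{enumerate}[label=\Alph*)]
\itemsep-0.1em
\item $\Gamma(X)\geq|X|/2000-2$ for every $X\subseteq V(P)$; AND
\item if $\df(V(P))=0$, then $\Gamma(V(P))\geq\frac13$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H:=G[X]$, and let $d(y)$ denote the degree of $y$ in $H$. For $j=0,1,2$, let $k_j$ be the number of $y\in X\cap Y$ with $d(y)=j$. Let $k_+$ be the sum of $d(y)-2$ over the other vertices of $X\cap Y$. Write $s:=s(H-R)$ and $\nu:=\nu(H-R)$. The graph $H-R$ has $e(X)-\sum_{y\in X\cap R}d(y)+e(X\cap R)$ edges. Taking expectations in the definition of $s$, we obtain
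\begin{equation}\label{GammaEq}
\Gamma(X)=\df(X)+\tfrac13(k_+-k_1-2k_0)-\E\,e(X\cap R)+\E s.
\end{equation}
By Observation \ref{LinkObs}, $\E\,e(X\cap R)\leq\frac13$, and this term vanishes if there are no links.

\textbf{Claim.} \emph{Let $y\in X\cap Y$ have $d(y)=2$. Then $y$ lies on at most one 5-cycle of $H$. Unless such a cycle is a component of $H$, the vertex $y$ is counted by $\nu$ with probability at least $\frac13$.}

Indeed, a 5-cycle of $H$ through $y$ bounds a face and uses both edges of $H$ at $y$. Since $y$ has degree at least three in $G$, there is at most one such cycle $K$. If there is none, then $y$ is counted whenever $y\notin R$. Otherwise, let $z\in X\setminus V(K)$ have a neighbor in $K$. Then $y$ is counted whenever $y,z\notin R$. This proves the claim.

We now prove A). As there are at most two links, we can choose an independent subset of $X\cap Y$ consisting of the $k_0$ vertices of degree zero and at least $k_1-2$ vertices of degree one. By 3) of Lemma \ref{SurplusLem}, $\E s\geq\frac23(k_1-2+5k_0)$. We also have $\E s\geq\E\nu/34$. Combining these bounds with weights $\frac34$ and $\frac14$ in (\ref{GammaEq}) gives
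\begin{equation}\label{LinEq}
\Gamma(X)\geq\df(X)+k_0+\tfrac16k_1+\tfrac13k_++\tfrac1{136}\E\nu-2.
\end{equation}
A 5-cycle in $P$ has deficiency at least $\frac13$, since its deficiency is nonnegative and not an integer. So at most $3\df(X)$ components of $H$ are 5-cycles. Every other 5-cycle component of $H-R$ has a neighbor in $X\cap R$. Therefore
\[|X|\leq\nu+15\df(X)+\sum_{y\in X\cap R}(1+5d(y)).\]
The expectation of the last sum is at most $\frac13(k_0+6k_1+11k_2+16k_+)$. By the claim, $k_2\leq3\E\nu+15\df(X)$. Hence
\[|X|\leq12\E\nu+70\df(X)+k_0+2k_1+6k_+.\]
Together with (\ref{LinEq}), this proves A).

For B), take $X=V(P)$. By Lemma \ref{DefLem}, $Y\neq\varnothing$, and $P$ is connected, has at least three vertices, and is not a 5-cycle. In particular, $k_0=0$, and the vertices of degree one in $P$ are pairwise nonadjacent. We apply (\ref{GammaEq}) in each of the following cases.

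\textbf{Case 1:} $k_1\geq2$.

Here $\E s\geq\frac23k_1$, so $\Gamma(X)\geq\frac13k_1-\frac13\geq\frac13$.

\textbf{Case 2:} $k_1=1$.

Let $y\in Y$ have only the neighbor $u$ in $P$, and let $z\neq y$ be another neighbor of $u$ in $P$. By 2) of Lemma \ref{SurplusLem}, we have $s\geq1$ if $y\notin R$, and $s\geq2$ if $y,z\notin R$. Thus $\E s\geq\frac23+\frac13$, and $\Gamma(X)\geq\frac13$.

\textbf{Case 3:} $k_1=0$, and either $k_+>0$ or there are no links.

If $k_2>0$, then the claim gives $\E s\geq\frac13$, while $\frac13k_+\geq\E\,e(R)$. If $k_2=0$, then $k_+\geq|Y|$, and $|Y|\geq2$ if there is a link. Either way, $\Gamma(X)\geq\frac13$.

\textbf{Case 4:} $d(y)=2$ for all $y\in Y$, and there is a link $yy'$.

It suffices to show that $\Pr(s\geq1)\geq\frac23$. We may assume that $yv_1$ and $y'v_3$ are edges, so that $v_1v_2v_3y'y$ bounds a face and $v_2$ has no neighbor in $P$. If $y$ lies on no 5-cycle of $P$, then $s\geq1$ whenever $y\notin R$, and we are done. So let $K=yy'u'xu$ be the unique 5-cycle of $P$ through $y$. It is also the unique one through $y'$. For $i\in\{4,5\}$, consider the following statement.
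\begin{itemize}
\item[$(*_i)$] No vertex of $K$ is adjacent to $v_i$, and every vertex of $P-V(K)$ with a neighbor in $K$ is adjacent to $v_i$.
\end{itemize}
Suppose that $v_4\in T$ and $s=0$ in some outcome. Then $v_3,v_5\notin T$, so $y'\notin R$ and $K$ is a component of $P-R$. Hence $y\notin R$ and $v_1\notin T$. It follows that $R=N(v_4)\cap V(P)$, so $(*_4)$ holds. Symmetrically, an outcome with $v_5\in T$ and $s=0$ implies $(*_5)$.

The events $v_4\in T$ and $v_5\in T$ are disjoint, so we are done if both statements fail. They cannot both hold, because $K$ has a neighbor in $P-V(K)$, and that vertex has at most one neighbor on $C$. By symmetry, assume that $(*_4)$ holds and $(*_5)$ fails. Then $s\geq1$ whenever $v_5\in T$.

The vertex $y$ has degree three in $G$. Let $v_1yuzz'$ bound the third face at $y$. The vertex $u$ is not adjacent to $v_4$ by $(*_4)$, nor to any other vertex of $C$ by the girth condition. So $z\in V(P)$.

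Suppose $z\neq x$. Then $z\notin V(K)$, so $v_4$ is the only neighbor of $z$ on $C$. As $z'$ is adjacent to both $z$ and $v_1$, it lies in $P$. Now $v_1z'zv_4v_5$ bounds a second face containing the path $v_1z'z$. Thus $z'\in Y$ has degree two in $G$, so $d(z')=1$, contrary to the assumption of this case.

Therefore $z=x$. Two faces contain the path $yux$, so $u$ has degree two in $G$. Whenever $v_1\in T$, we have $y\in R$, so $u$ is a vertex of degree at most one in $P-R$, and $s\geq1$. The events $v_1\in T$ and $v_5\in T$ are disjoint, so $\Pr(s\geq1)\geq\frac23$. This proves Proposition \ref{UnwProp}.
\end{proof}

We now pass to weights. Given $w:V(P)\to(0,\infty)$, write $w(X):=\sum_{v\in X}w(v)$ and $W:=w(V(P))$, and set
\[X_\tau:=\{v\in V(P):w(v)\geq\tau\},\qquad\Def(w):=\int_0^\infty\df(X_\tau)\,d\tau.\]

\begin{prop}\label{WtProp}
For every $w$, there is a random independent set $J$ of $P$, coupled with $T$ and disjoint from $N(T)$, such that
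\[\E\,w(J)\geq\left(\tfrac13+3\cdot10^{-6}\right)W-10^6\Def(w).\]
\end{prop}

\begin{proof}
Let $\rho:=1+10^{-5}$. For $\theta\in[0,1)$ and $i\in\mathbb Z$, put $\tau_i:=\rho^{i+\theta}$, $X^i:=X_{\tau_i}$ and $f_i:=\df(X^i)$. The average of $\Lambda:=\sum_i\tau_if_i$ over $\theta$ is $\Def(w)/\ln\rho$. Fix $\theta$ so that $\Lambda$ is at most this average. Let
\[U_i:=X^i\setminus(X^{i+1}\cup\partial X^i).\]
No edge joins two different sets $U_i$. With $\beta:=\frac13+\frac1{140000}$, we claim that
\begin{equation}\label{LevelEq}
\E\,\alpha(G[U_i\setminus R])\geq\beta|U_i|-\tfrac35(f_i+f_{i+1}).
\end{equation}
This is trivial if $U_i=\varnothing$, and it follows from A) of Proposition \ref{UnwProp} if $f_i+f_{i+1}\geq\frac13$. In the remaining case, $f_i=f_{i+1}=0$ and $X^i\neq X^{i+1}$. By Lemma \ref{DefLem}, this forces $X^i=V(P)$ and $X^{i+1}=\varnothing$. So $U_i=V(P)$ and $\df(V(P))=0$. Combining A) and B) with weights $\frac17$ and $\frac67$ gives $\Gamma(U_i)\geq|U_i|/14000$. This proves (\ref{LevelEq}).

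Let $J$ be the union of maximum independent sets of the graphs $G[U_i\setminus R]$. By 1) of Lemma \ref{DefLem}, we have $\sum_i\tau_i|U_i|\geq W/\rho-18\Lambda$. Multiplying (\ref{LevelEq}) by $\tau_i$ and summing gives
\[\E\,w(J)\geq\frac\beta\rho W-\left(18\beta+\tfrac65\right)\Lambda,\]
and the proposition follows.
\end{proof}

\section{Completing the proof of Theorem \ref{ExtThm}}\label{CompleteSec}

By Proposition \ref{RedProp}, it remains to treat the inseparable disc $(G,C)$. Let $T$ be a tame subset of $V(C)$. Call a random independent set $I$ of $G$ \emph{admissible} if it extends $T$ and, for every empty 5-cycle $F$, the set $I\cap V(F)$ satisfies T2) and T3).

\begin{prop}\label{AdmProp}
For every $w:V(P)\to(0,\infty)$, there is an admissible $I$ with $\E\,w(I\cap V(P))\geq qW$.
\end{prop}

\begin{proof}
Let $\Omega$ be the event from Lemma \ref{SplitLem}. We construct $I$ by three rules. On $\overline\Omega$, we use Rule 2 with probability $\eta:=\frac1{200}$, independently of everything else, and Rule 1 otherwise. On $\Omega$, we use Rule 3. In the analysis of each rule, probabilities are conditioned on that rule being used.

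Conditioned on $\overline\Omega$, the set $T$ is framed. We can therefore couple it with the random set $S$ of Lemma \ref{CutLem} so that $T\subseteq S$. In Rules 1 and 2, we start with $T\cup(S\cap V(P))$. For each edge between $C$ and $P$ with both ends in $S$, we delete its end in $P$. For each edge of $P$ with both ends in $S$, we delete one end as specified below. The result $I$ is an independent subset of $S$ with $I\cap V(C)=T$.

\textbf{Rule 1:} \emph{Delete the end of smaller weight, breaking ties arbitrarily.}

By Lemma \ref{CutLem},
\begin{align*}
\E\,w(I\cap V(P))&\geq\frac W2-\frac1{10}\Bigl(w(Y)+\sum_{uv\in E(P)}\min\{w(u),w(v)\}\Bigr)\\
&=\int_0^\infty\Bigl(\frac{|X_\tau|}2-\frac{|X_\tau\cap Y|+e(X_\tau)}{10}\Bigr)d\tau=\frac W3+\frac{\Def(w)}{10}.
\end{align*}

\textbf{Rule 2:} \emph{Delete a uniformly random end.}

A vertex $v$ of $P$ now has marginal at least $\frac12-\frac1{20}\deg_P(v)-\frac1{10}|\{v\}\cap Y|$. For $X\subseteq V(P)$, we sum this over $X\setminus\partial X$ and apply Lemma \ref{DefLem} to get
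\[\E|I\cap X|\geq\frac{|X|-|\partial X|}2-\frac{e(X)+|X\cap Y|}{10}\geq\frac{|X|}3-9\df(X).\]
Integrating over the sets $X_\tau$ gives $\E\,w(I\cap V(P))\geq\frac W3-9\Def(w)$.

\textbf{Rule 3:} \emph{Use Proposition \ref{WtProp}.}

On $\Omega$, the marginals of $T$ are at most $q$. Thin $T$ so that the marginals above $\frac13$ become $\frac13$. Then raise the other marginals to $\frac13$, one vertex at a time. This can be done keeping the set independent, because the two neighbors of a vertex block it with probability at most $\frac23$. We obtain a random independent subset $T'$ of $V(C)$ with all marginals $\frac13$ and with $\Pr(v\in T\setminus T')\leq\varepsilon$ for each $v$. Apply Proposition \ref{WtProp} to $T'$ to obtain $J$, and let $I:=T\cup(J\setminus N(T))$. Each vertex of $P$ has at most one neighbor on $C$, so
\[\E\,w(I\cap V(P))\geq\left(\tfrac13+3\cdot10^{-6}-\varepsilon\right)W-10^6\Def(w).\]

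Now average the three bounds. The coefficient of $\Def(w)$ is
\[(1-\delta)\Bigl(\frac{1-\eta}{10}-9\eta\Bigr)-10^6\delta>0,\]
and the coefficient of $W$ is $\frac13+\delta(3\cdot10^{-6}-\varepsilon)\geq q$. Thus $\E\,w(I\cap V(P))\geq qW$.

It remains to check that $I$ is admissible. Let $F$ be an empty 5-cycle and let $\pi$ be a diagonal of $F$. On $\overline\Omega$, we have $I\subseteq S$, and $S\cap V(F)=\pi$ with conditional probability $\frac1{10}$. This gives T3).

If $\pi\subseteq V(C)$, then $\pi$ is a diagonal of $C$, and T2) for $\pi$ is inherited from $T$. Otherwise, let $\pi=\{a,b\}$ with $a\in V(P)$. Three frames contain $\pi$, so $\Pr(\pi\subseteq I)\leq\frac3{10}$ under Rule 1. One of these frames also contains a neighbor of $a$. When that frame occurs, Rule 2 deletes $a$ with probability at least $\frac12$. So $\Pr(\pi\subseteq I)\leq\frac3{10}-\frac1{20}$ under Rule 2. Altogether,
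\[\Pr(\pi\subseteq I)\leq\frac3{10}-\frac\eta{20}+\delta\leq\frac3{10}-\delta,\]
which is T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExtThm}]
Admissibility is given by finitely many non-strict linear conditions on the law of $I$. So the vectors $(\Pr(v\in I):v\in V(P))$ of admissible sets form a compact convex set, which is nonempty by Proposition \ref{AdmProp}. Suppose that none of these vectors has all its coordinates at least $q$. By the separating hyperplane theorem, there is a nonzero $w\geq0$ such that $\E\,w(I\cap V(P))<qW$ for every admissible $I$. By compactness, we may perturb $w$ to be positive, and this contradicts Proposition \ref{AdmProp}.

Thus some admissible $I$ has all marginals at least $q$. Thin it on $V(P)$ so that all marginals equal $q$. Thinning preserves T2) and T3), so $I\cap V(F)$ is tame for every empty 5-cycle $F$. This proves Theorem \ref{ExtThm}, and with it Theorem \ref{MainThm}.
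\end{proof}

\section{Surfaces and Distant Precolored Components}\label{SurfSec}

We need one more black box, which follows directly from Theorem 1 of Conroy and Filtser \cite{CF}.

\begin{theorem}\label{CFThm}
There is an absolute constant $\kappa$ such that the following holds for all $t\geq3$ and $0<\zeta<1$. Every $K_t$-minor-free graph $G$ has a random vertex partition such that
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item any two vertices in the same part are at distance at most $\kappa\zeta^{-1}\log t$ in $G$; AND
\item each vertex lies in the same part as all its neighbors with probability at least $1-\zeta$.
\end{enumerate}
\end{theorem}

The second step below interpolates between two colorings across distance layers. This is in the spirit of the fractional precoloring arguments of Kr\'al', Krnc, Kupec, Lu\v{z}ar and Volec \cite{KKKLV}.

\begin{proof}[Proof of Theorem \ref{SurfThm}]
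Let $\zeta:=10^{-15}$, $A:=\kappa/\zeta$ and $D:=2/\zeta+2$. Note that $(1-\zeta)^2q\geq1/k$. Take the random partition of Theorem \ref{CFThm}. Each part induces a planar graph, so by Theorem \ref{ExtThm} it has a random independent set with all marginals $q$. Take the union of these sets, and delete each vertex with a neighbor in another part. This gives a random independent set $I_0$ of $G$ with all marginals at least $(1-\zeta)q$. Thin $I_0$ so that its marginals on $Z:=Z_1\cup\cdots\cup Z_m$ equal $1/k$.

Let $T$ be the random subset of $Z$ given by the precoloring. Since $Z_i$ is a clique, the law of an independent subset of $Z_i$ is determined by its marginals. So there are copies $I_1,\ldots,I_m$ of $I_0$, coupled with $T$, such that $I_i\cap Z_i=T\cap Z_i$. Independently, choose $r$ uniformly from $\{1,\ldots,1/\zeta\}$. Let $I$ consist of the vertices of $I_i$ at distance less than $r$ from $Z_i$, for each $i\geq1$, together with the vertices of $I_0$ at distance more than $r$ from $Z$.

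The set $I$ is independent, and $I\cap Z=T$. A vertex outside $Z$ has distance exactly $r$ from $Z$ with probability at most $\zeta$, so its marginal is at least $(1-\zeta)^2q\geq1/k$. After thinning, $I$ yields a fractional $k$-coloring of $G$ which extends the precoloring.
\end{proof}

\end{document}
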